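# A short proof of the moderate deviations and the law of the iterated logarithm for intersections of random walk ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Chen's moderate deviation theorems and law of the iterated logarithm for the number of sites visited by all of $p$ independent symmetric random walks in $\mathbb Z^d$, where $d=2$, $p\ge2$ or $d=3$, $p=2$. The lower bound is a first moment computation for a reversible chain, and the upper bound is a counting argument on a finite alphabet. No result on Brownian intersection local times is used. The proof applies to all speeds $b_n\to\infty$ with $b_n=o(\log n)$ for $d=2$ and $b_n=o(n^{1/3})$ for $d=3$.

## 1. Introduction.

Let $S$ be a random walk on $\mathbb Z^d$ whose step distribution $\mu$ is symmetric, has a finite second moment, and has support generating $\mathbb Z^d$. Denote the covariance matrix of $\mu$ by $\Gamma$. For $d=3$, let $\gamma(S)$ be the probability that $S$ never returns to its starting point. Take independent copies $S_1,\dots,S_p$ of $S$, started at $0$ unless stated otherwise, and put

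$$J_n=\#\{S_1[0,n]\cap\cdots\cap S_p[0,n]\},\tag{1.1}$$

where $S_j[0,n]$ is the set of sites visited by $S_j$ up to time $n$. We assume throughout that $d=2$, $p\ge2$, or that $d=3$, $p=2$.

Le Gall (1986) showed that the moments of $J_n$, suitably normalized, converge to those of the Brownian intersection local time. Chen (2004) found the upper tail of this limit, and Chen (2005) found the moderate deviations of $J_n$ itself. The answer involves the smallest constant $\kappa(d,p)$ in the Gagliardo–Nirenberg inequality

$$\|g\|_{2p}\le\kappa(d,p)\,\|\nabla g\|_2^{\alpha}\,\|g\|_2^{1-\alpha},\qquad g\in W^{1,2}(\mathbb R^d),\qquad \alpha=\frac{d(p-1)}{2p}.\tag{1.2}$$

In our cases $0<\alpha<1$. We shall prove the following three theorems.

**Theorem 1.** *Let $d=2$ and $p\ge2$. If $b_n\to\infty$ and $b_n=o(\log n)$, then for every $\lambda>0$,*

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\Big\{J_n\ge\lambda\frac{nb_n^{p-1}}{(\log n)^p}\Big\}
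=-\frac p2(2\pi)^{-\frac p{p-1}}\det(\Gamma)^{-\frac1{2(p-1)}}\kappa(2,p)^{-\frac{2p}{p-1}}\lambda^{\frac1{p-1}}.$$

**Theorem 2.** *Let $d=3$ and $p=2$. If $b_n\to\infty$ and $b_n=o(n^{1/3})$, then for every $\lambda>0$,*

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\big\{J_n\ge\lambda\sqrt{nb_n^3}\big\}
=-\det(\Gamma)^{1/3}\gamma(S)^{-4/3}\kappa(3,2)^{-8/3}\lambda^{2/3}.$$

**Theorem 3.** *With probability one,*

$$\limsup_{n\to\infty}\frac{(\log n)^pJ_n}{n(\log\log n)^{p-1}}=(2\pi)^p\Big(\frac2p\Big)^{p-1}\sqrt{\det(\Gamma)}\,\kappa(2,p)^{2p}\qquad(d=2,\ p\ge2),$$

$$\limsup_{n\to\infty}\frac{J_n}{\sqrt{n(\log\log n)^3}}=\gamma(S)^2\det(\Gamma)^{-1/2}\kappa(3,2)^4\qquad(d=3,\ p=2).$$

**Remark.** These theorems are due to Chen (2005), who assumed $b_n=o((\log n)^{2/3})$ in Theorem 1 and $b_n=o(n^{2/9})$ in Theorem 2, and conjectured the ranges stated here. The monograph Chen (2010) contains a later treatment. As we recall it, that treatment also passes through the Brownian intersection local time and may already cover the larger ranges. We have not been able to check this, and we claim no priority for the ranges. Our contribution is the proof.

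The upper bound in Chen (2005) combines a multinomial moment inequality with the theorems of Le Gall (1986) and Chen (2004) mentioned above. The lower bound needs a weak law for weighted ranges, a decomposition of time into blocks, a superexponential estimate for the intersections between blocks, and a reduction to aperiodic walks. A generalized Gärtner–Ellis theorem converts these bounds into tail estimates, and the law of the iterated logarithm requires a further smoothing argument.

None of these steps is needed here. For the lower bound we tilt the walk by a ground state and apply Jensen's inequality. It then remains only to estimate the probability that a stationary reversible chain visits one given site (Lemma 5). For the upper bound we dominate each moment of $J_n$ by a power of the norm of one finite matrix (Lemma 3), and (1.2) controls that norm. The classical Gärtner–Ellis theorem suffices once it is applied to the right random variable (Lemma 1). All estimates are uniform in the starting points, so Theorem 3 follows directly.

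Several ingredients are borrowed. From Chen (2004, 2005) we keep the generating function (2.7), the use of Hölder's inequality to pass to a single walk, and the Borel–Cantelli scheme of Section 5. Sums over permutations of products of Green functions appear in Le Gall (1986). König and Mörters (2002) analyzed their high moment asymptotics by discretization and counting, and periodization was used for this purpose by Chen and Mörters (2009) and Bass, Chen and Rosen (2009). Section 3 is a short version of that method; see König (2010) for a survey. Lower bounds by a change of measure go back, in this setting, to Donsker and Varadhan (1975). For related results by other methods, see Vogel (2020) on large deviations of $J_n$ in the plane and Park (2026) on Brownian paths conditioned to have large intersections.

Section 2 reduces Theorems 1 and 2 to the asymptotics of a generating function. Sections 3 and 4 bound this function from above and below. Section 5 proves Theorem 3.

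## 2. Reduction to the Gärtner–Ellis theorem.

Let $q=p/(p-1)$, so that $\alpha=d/(2q)$. Put

$$N=\frac n{b_n},\qquad
G_n=\begin{cases}\dfrac{\log n}{2\pi\sqrt{\det(\Gamma)}},&d=2,\\[2mm] 1/\gamma(S),&d=3,\end{cases}
\qquad \omega_n=\Big(\frac{nN^{-\alpha}}{G_n}\Big)^p.$$

In both dimensions, the hypothesis on $b_n$ can be written as

$$b_n\to\infty\qquad\text{and}\qquad nN^{-d/2}=o(G_n).\tag{2.1}$$

The symbols $C$ and $c$ denote positive constants independent of $n$, and $[x]$ is the coordinatewise integer part of $x$. Norms are taken with respect to Lebesgue measure on $\mathbb R^d$ and counting measure on discrete sets.

Define

$$\mathcal E(g)=\frac12\int_{\mathbb R^d}\langle\nabla g,\Gamma\nabla g\rangle\,dx,\qquad
A=2^\alpha\det(\Gamma)^{-1/(2q)}\kappa(d,p)^2,$$

$$I(y)=(y/A)^{1/\alpha}\quad(y\ge0),\qquad \Lambda(\theta)=\sup_{y\ge0}\{\theta y-I(y)\}\quad(\theta\in\mathbb R).$$

The function $\Lambda$ is a positive multiple of $\max(\theta,0)^{1/(1-\alpha)}$, so it is differentiable on $\mathbb R$.

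A linear change of variables in (1.2) shows that $A$ is the best constant in $\|g\|_{2p}^2\le A\,\mathcal E(g)^\alpha\|g\|_2^{2(1-\alpha)}$. The dilation $g\mapsto s^{d/2}g(s\,\cdot)$ preserves $\|g\|_2$ and multiplies both sides by $s^{2\alpha}$. Therefore $I(y)$ is the infimum of $\mathcal E(g)$ subject to $\|g\|_2=1$ and $\|g\|_{2p}^2=y$, and

$$\Lambda(\theta)=\sup\big\{\theta\|g\|_{2p}^2-\mathcal E(g);\ g\in W^{1,2}(\mathbb R^d),\ \|g\|_2=1\big\}\qquad(\theta>0).\tag{2.2}$$

By density, the supremum may be restricted to $C_c^\infty(\mathbb R^d)$.

Write $\mathbb P^{\bar z}$ for the law of the $p$ walks started from $\bar z=(z_1,\dots,z_p)$.

**Theorem 4.** *Assume (2.1). For every $y>0$, uniformly over $\bar z$ with $\max_j|z_j|\le\sqrt N$,*

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P^{\bar z}\{J_n\ge y^p\omega_n\}=-pI(y).\tag{2.3}$$

We have

$$\omega_n=\big(2\pi\sqrt{\det(\Gamma)}\big)^p\frac{nb_n^{p-1}}{(\log n)^p}\quad(d=2),\qquad
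\omega_n=\gamma(S)^2\sqrt{nb_n^3}\quad(d=3).\tag{2.4}$$

So Theorem 1 is the case $y^p=\lambda(2\pi\sqrt{\det(\Gamma)})^{-p}$ of (2.3), and Theorem 2 is the case $y^2=\lambda\gamma(S)^{-2}$.

It is convenient to work in continuous time. Let $X(t)=S(\Pi(t))$, where $\Pi$ is an independent Poisson process of rate one. Write $\mathbb P_z$ for the law of $X$ started from $z$, and put $P_t(x)=\mathbb P_0\{X(t)=x\}$. Let $\rho_t$ be the centered Gaussian density with covariance $t\Gamma$.

The characteristic function $\varphi$ of $\mu$ satisfies $1-\varphi(\xi)\sim\frac12\langle\xi,\Gamma\xi\rangle$ at the origin, and $1-\varphi(\xi)\ge c|\xi|^2$ on $[-\pi,\pi]^d$. Fourier inversion of $e^{-t(1-\varphi)}$ and dominated convergence give

$$\sup_xP_t(x)\le Ct^{-d/2}\quad(t>0),\qquad
\lim_{t\to\infty}\sup_x\big|t^{d/2}P_t(x)-\rho_1(x/\sqrt t)\big|=0.\tag{2.5}$$

For $d=2$ we have $\log N\sim\log n$. For $d=3$ we have $\int_0^\infty P_t(0)\,dt=\sum_k\mathbb P\{S(k)=0\}=1/\gamma(S)$. Hence, for each $\zeta>0$,

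$$\int_0^NP_t(0)\,dt\sim G_n,\qquad\int_0^\infty e^{-\zeta t/N}P_t(0)\,dt\sim G_n.\tag{2.6}$$

Fix times $t_n\sim n$ and starting points $z_j=z_j(n)$ with $|z_j|\le\sqrt N$. Run independent copies $X_1,\dots,X_p$ of $X$ from these points, and set

$$\tilde J_n=\#\{X_1[0,t_n]\cap\cdots\cap X_p[0,t_n]\},\qquad Z_n=G_nN^{\alpha-1}\tilde J_n^{1/p},$$

$$\Phi_n(\theta)=\sum_{m=0}^\infty\frac{\theta^m}{m!}\big(\mathbb EZ_n^{pm}\big)^{1/p}.\tag{2.7}$$

Sections 3 and 4 will show that

$$\lim_{n\to\infty}\frac1{b_n}\log\Phi_n(\theta)=\Lambda(\theta)\qquad(\theta>0).\tag{2.8}$$

Both sections start from the identity

$$\mathbb E\tilde J_n^m=\sum_{x_1,\dots,x_m}\prod_{j=1}^p\mathbb P_{z_j}\{x_1,\dots,x_m\in X[0,t_n]\}.\tag{2.9}$$

**Lemma 1.** *If (2.8) holds, then $b_n^{-1}\log\mathbb P\{Z_n\ge yb_n\}\to-pI(y)$ for every $y>0$.*

**Proof.** Let $W_n\ge0$ be a random variable with

$$\mathbb P\{W_n>y\}=\mathbb P\{Z_n>y\}^{1/p},\qquad y\ge0.$$

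For $m\ge1$, apply Chebyshev's inequality to $Z_n^{pm}$ and Minkowski's inequality to $Z_n^m=\int_0^\infty ms^{m-1}1_{\{Z_n>s\}}\,ds$. This gives

$$y^m\,\mathbb P\{W_n>y\}\le\big(\mathbb EZ_n^{pm}\big)^{1/p}\le\mathbb EW_n^m,$$

which also holds for $m=0$. Summing the first inequality yields $\mathbb P\{W_n>y\}\le e^{-\theta'y}\Phi_n(\theta')$ for $\theta'>0$. Consequently,

$$\Phi_n(\theta)\le\mathbb Ee^{\theta W_n}\le\frac{\theta'}{\theta'-\theta}\,\Phi_n(\theta'),\qquad0<\theta<\theta'.$$

Thus $b_n^{-1}\log\mathbb Ee^{\theta W_n}\to\Lambda(\theta)$ for $\theta>0$. Since $\Lambda'(0)=0$, Chebyshev's inequality shows that $W_n/b_n\to0$ in probability. The same limit therefore holds for $\theta\le0$, where $\Lambda(\theta)=0$.

The Gärtner–Ellis theorem [Dembo and Zeitouni (1998), Theorem 2.3.6] states that when this limit is finite and differentiable on $\mathbb R$, the variables $W_n/b_n$ satisfy the large deviation principle with speed $b_n$ and with the convex conjugate of $\Lambda$ as rate function. On $[0,\infty)$ the conjugate is the continuous increasing function $I$. Hence $b_n^{-1}\log\mathbb P\{W_n\ge yb_n\}\to-I(y)$, and the lemma follows. $\square$

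**Proof of Theorem 4, given (2.8).** The event $\{Z_n\ge yb_n\}$ equals $\{\tilde J_n\ge y^p\omega_n\}$. By the Chernoff bound for the Poisson clocks, outside an event of probability at most $Ce^{-c\sqrt n}$, the variable $J_n$ lies between the values of $\tilde J_n$ for $t_n=n-n^{3/4}$ and $t_n=n+n^{3/4}$. Since $b_n=o(\sqrt n)$, Lemma 1 gives (2.3). The convergence is uniform because the sequence of starting points was arbitrary. $\square$

## 3. Upper bounds.

Fix $\theta>0$ and put $\zeta=\Lambda(\theta)>0$. Let $r=2p/(2p-1)$ be the exponent conjugate to $2p$, and note that

$$\frac1r=\frac1q+\frac1{2p},\qquad\frac1p+\frac1r=1+\frac1{2p}.\tag{3.1}$$

Let $\tau$ be an independent exponential time of rate $\zeta/N$, and define

$$h_n(x)=\mathbb P_0\{x\in X[0,\tau]\},\qquad H_n=G_nN^{d/2-1}h_n,\qquad u=\int_0^\infty e^{-\zeta t}\rho_t\,dt.$$

Since $\mathbb P\{\tau\ge t_n\}=e^{-\zeta t_n/N}$, we may replace $t_n$ by $\tau$ at the cost of a factor. Distinguishing the orders in which the sites are first visited and using the strong Markov property, we get

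$$\mathbb P_z\{x_1,\dots,x_m\in X[0,t_n]\}\le e^{\zeta t_n/N}\sum_\sigma\prod_{k=1}^mh_n(x_{\sigma(k)}-x_{\sigma(k-1)}).\tag{3.2}$$

Here $\sigma$ runs over the permutations of $\{1,\dots,m\}$, and $x_{\sigma(0)}=z$. Repeated sites are allowed, because $h_n(0)=1$.

**Lemma 2.** *The functions $x\mapsto H_n([\sqrt Nx])$ converge to $u$ in $L^p(\mathbb R^d)$. Moreover, for every bounded measurable $\psi$ with compact support,*

$$\|u*\psi\|_{2p}\le\theta^{-1}\|\psi\|_r.\tag{3.3}$$

**Proof.** The strong Markov property gives

$$\int_0^\infty e^{-\zeta t/N}P_t(x)\,dt=h_n(x)\int_0^\infty e^{-\zeta t/N}P_t(0)\,dt.$$

So by (2.6), up to a factor that tends to $1$ and does not depend on $x$,

$$H_n([\sqrt Nx])\quad\text{equals}\quad\int_0^\infty e^{-\zeta t}N^{d/2}P_{Nt}([\sqrt Nx])\,dt.$$

By (2.5), the probability densities $N^{d/2}P_{Nt}([\sqrt N\,\cdot\,])$ are bounded by $Ct^{-d/2}$ and converge pointwise to $\rho_t$. By Scheffé's lemma they converge in $L^1$, hence in $L^p$, and their $L^p$ norms are at most $Ct^{-\alpha}$. As $\alpha<1$, dominated convergence in $t$ proves the first assertion.

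The function $g=u*\psi$ has Fourier transform $\hat\psi(\xi)/(\zeta+\frac12\langle\xi,\Gamma\xi\rangle)$, so $g\in W^{1,2}(\mathbb R^d)$. By (2.2) and Plancherel's identity,

$$\theta\|g\|_{2p}^2\le\mathcal E(g)+\zeta\|g\|_2^2=\int\psi g\,dx\le\|\psi\|_r\|g\|_{2p}.\qquad\square$$

Given a finite partition $\{D_a\}_{a\in F}$ of $\mathbb Z^d$ and a nonnegative $h\in\ell^p(\mathbb Z^d)$, define the matrix

$$K_h(a,a')=\sup_{x\in D_a}\Big(\sum_{y\in D_{a'}}h(y-x)^p\Big)^{1/p},\qquad a,a'\in F.$$

Let $\|K\|_*$ be the norm of a matrix $K$ as an operator from $\ell^r(F)$ to $\ell^{2p}(F)$. The quantity $\|K_h\|_*$ is monotone and subadditive in $h$.

**Lemma 3.** *For every $m\ge1$ and every $z\in\mathbb Z^d$, the function*

$$U(x_1,\dots,x_m)=\sum_\sigma\prod_{k=1}^mh(x_{\sigma(k)}-x_{\sigma(k-1)}),\qquad x_{\sigma(0)}=z,$$

*satisfies $\|U\|_p\le|F|\,(m+1)^{|F|}\,m!\,\|K_h\|_*^m$.*

**Proof.** Write $K=K_h$, and let $z\in D_{a_0}$. For $\mathbf a\in F^m$ put $D_{\mathbf a}=D_{a_1}\times\cdots\times D_{a_m}$. Summing over $x_m,x_{m-1},\dots,x_1$ in turn shows that the $\ell^p(D_{\mathbf a})$ norm of $\prod_kh(x_k-x_{k-1})$, with $x_0=z$, is at most

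$$K(\mathbf a):=\prod_{k=1}^mK(a_{k-1},a_k).$$

Let $T\subset F^m$ be an orbit under permutations of the coordinates. By the triangle inequality, for each $\mathbf a'\in T$,

$$\|U\|_{\ell^p(D_{\mathbf a'})}\le\frac{m!}{|T|}\sum_{\mathbf a\in T}K(\mathbf a).$$

Hence the $\ell^p$ norm of $U$ on $D_T=\bigcup_{\mathbf a'\in T}D_{\mathbf a'}$ is at most $m!\,|T|^{-1/q}\sum_{\mathbf a\in T}K(\mathbf a)$.

The elements of $T$ have a common empirical distribution $\nu$ on $F$. There are at most $(m+1)^{|F|}$ orbits, and the standard estimate for the size of a type class [Cover and Thomas (2006), Theorem 11.1.3] reads

$$|T|\prod_{k=1}^m\nu(a_k)\ge(m+1)^{-|F|},\qquad\mathbf a\in T.$$

With $f=\nu^{1/q}$, we obtain

$$\|U\|_{\ell^p(D_T)}\le m!\,(m+1)^{|F|/q}\sum_{\mathbf a\in F^m}\prod_{k=1}^mK(a_{k-1},a_k)f(a_k).$$

The last sum is the value at $a_0$ of the $m$th iterate of the operator $\phi\mapsto K(f\phi)$, applied to the constant function $1$. Since $\|f\|_q=1$, Hölder's inequality and (3.1) give

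$$\|K(f\phi)\|_{2p}\le\|K\|_*\|f\phi\|_r\le\|K\|_*\|\phi\|_{2p}.$$

So the sum is at most $|F|\,\|K\|_*^m$. Adding the $p$th powers over all orbits completes the proof. $\square$

It remains to choose the partition. We use small cubes, repeated with a large period.

**Lemma 4.** *Let $0<\theta_1<\theta$. There is a finite set $F$, independent of $n$, such that for all large $n$ some partition $\{D_a\}_{a\in F}$ of $\mathbb Z^d$ satisfies*

$$\|K_{H_n}\|_*\le\theta_1^{-1}N^{d/(2p)}.$$

**Proof.** Let $\varepsilon>0$. Choose an even continuous function $w$, supported in a cube $[-R,R]^d$, with $0\le w\le u$ and $\|u-w\|_p<\varepsilon$. For instance, take $w=(\int_\eta^\infty e^{-\zeta t}\rho_t\,dt-\eta)^+$ with $\eta$ small. Choose $\delta>0$ so small that

$$w_\delta(x)=\min_{|y|_\infty\le2\delta}w(x+y)$$

still satisfies $\|u-w_\delta\|_p<\varepsilon$. Finally, choose an integer $l$ with $M=l\delta\ge R/\varepsilon$. Put

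$$F=(\mathbb Z/l\mathbb Z)^d,\qquad B_a=\delta(a+[0,1)^d)+M\mathbb Z^d,\qquad D_a=\mathbb Z^d\cap\sqrt NB_a.$$

On $\mathbb Z^d$ define $v_n(x)=w_\delta(x/\sqrt N)$ and $e_n=|H_n-v_n|$. Then $\|K_{H_n}\|_*\le\|K_{v_n}\|_*+\|K_{e_n}\|_*$.

We first treat $e_n$. By Lemma 2, $\|e_n\|_p\le\varepsilon N^{d/(2p)}$ for large $n$. We have $D_{a'}-D_a\subset E_{a'-a}$, where

$$E_a=\mathbb Z^d\cap\sqrt N\big(\delta(a+(-1,1)^d)+M\mathbb Z^d\big).$$

Thus $K_{e_n}(a,a')\le\|e_n\|_{\ell^p(E_{a'-a})}$. Each site belongs to at most $2^d$ of the sets $E_a$. Young's inequality on the group $F$, with the exponents in (3.1), therefore gives

$$\|K_{e_n}\|_*\le2^{d/p}\varepsilon N^{d/(2p)}.\tag{3.4}$$

For $v_n$, we claim that

$$K_{v_n}(a,a')\le(\delta\sqrt N+1)^{d/p}\,\delta^{-d}\int_{B_{a'}}w(\xi-\xi')\,d\xi'\qquad\text{for all }\xi\in B_a.\tag{3.5}$$

Let $x\in D_a$. The right side is periodic in $\xi$, so we may assume that $\xi$ and $x/\sqrt N$ lie in the same $\delta$-cube of $B_a$. If $\xi'$ and $y/\sqrt N$ lie in the same $\delta$-cube of $B_{a'}$, then $v_n(y-x)\le w(\xi-\xi')$. Such a cube contains at most $(\delta\sqrt N+1)^d$ points $y/\sqrt N$. Averaging over $\xi'$ in each cube and adding the $\ell^p$ norms over the cubes proves (3.5).

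Let $\psi\ge0$ be a function on $F$, and let $\Psi$ be the periodic function equal to $\psi(a)$ on $B_a$. Write $Q=[0,M)^d$ and $Q^+=[-R,M+R)^d$. On any translate $y+Q$ we have $w*\Psi\le u*(\Psi1_{y+Q^+})$. By periodicity and (3.3),

$$\|w*\Psi\|_{L^{2p}(Q)}^r\le\theta^{-r}\int_{y+Q^+}\Psi^r\,dx.$$

The average of the last integral over $y\in Q$ is $(1+2R/M)^d\delta^d\|\psi\|_r^r$. Combining this with (3.5), we find

$$\begin{aligned}
\|K_{v_n}\psi\|_{2p}&\le(\delta\sqrt N+1)^{d/p}\,\delta^{-d-d/(2p)}\,\|w*\Psi\|_{L^{2p}(Q)}\\
&\le(\sqrt N+\delta^{-1})^{d/p}(1+2\varepsilon)^{d/r}\theta^{-1}\|\psi\|_r.
\end{aligned}$$

Together with (3.4), this proves the lemma when $\varepsilon$ is small enough. $\square$

We can now prove the upper bound in (2.8). Let $0<\theta_0<\theta_1<\theta$. Apply Hölder's inequality to (2.9), and then use (3.2) and Lemmas 3 and 4. Since $1-d/2+d/(2p)=1-\alpha$, we obtain, for all large $n$ and all $m\ge0$,

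$$\big(\mathbb EZ_n^{pm}\big)^{1/p}\le e^{\zeta t_n/N}\,|F|\,(m+1)^{|F|}\,m!\,\theta_1^{-m}.$$

Therefore $\Phi_n(\theta_0)\le Ce^{\Lambda(\theta)t_n/N}$. As $t_n/N\sim b_n$, letting $n\to\infty$ and then $\theta\downarrow\theta_0$ gives

$$\limsup_{n\to\infty}\frac1{b_n}\log\Phi_n(\theta_0)\le\Lambda(\theta_0).$$

## 4. Lower bounds.

The generator and Dirichlet form of $X$ are

$$L\phi(x)=\sum_y\mu(y)\big(\phi(x+y)-\phi(x)\big),\qquad
\mathcal D(\phi)=\frac12\sum_{x,y}\mu(y)\big(\phi(x+y)-\phi(x)\big)^2.$$

The following inequality is a Feynman–Kac lower bound in which each visited site is counted only once. It holds for all $N,t>0$.

**Lemma 5.** *Let $B\subset\mathbb Z^d$ be finite, let $V:\mathbb Z^d\to[0,v]$, and suppose that*

$$\beta:=\max\Big\{\sum_xV(x)\phi(x)^2-\mathcal D(\phi);\ \|\phi\|_2=1,\ \phi=0\text{ off }B\Big\}\ge0.$$

*Put*

$$\widehat G=\int_0^Ne^{vs}P_s(0)\,ds+te^{vN}P_N(0).$$

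*There is a probability measure $\nu$ on $B$ such that $\max_x\nu(x)\le e^{vN}P_N(0)$ and, for the walk with initial law $\nu$,*

$$\mathbb E_\nu\exp\Big\{\widehat G\sum_{x\in X[0,t]}V(x)\Big\}\ge e^{\beta t}.\tag{4.1}$$

**Proof.** Since $\mathcal D(|\phi|)\le\mathcal D(\phi)$, there is a nonnegative maximizer $\phi$. It satisfies $(L+V)\phi=\beta\phi$ on $B$.

Consider the Markov chain on the finite set $\{\phi>0\}$ that jumps from $x$ to $y\ne x$ at rate $\mu(y-x)\phi(y)/\phi(x)$. It is reversible with respect to $\nu=\phi^2$. By the eigenvalue equation, its total jump rate at $x$ equals that of $X$ plus $\beta-V(x)$. Its law $\mathbb Q_x$ up to time $t$ is therefore carried by the paths that stay in $\{\phi>0\}$, and on these paths

$$\frac{d\mathbb Q_x}{d\mathbb P_x}=\frac{\phi(X(t))}{\phi(X(0))}\exp\Big\{\int_0^tV(X(s))\,ds-\beta t\Big\}.\tag{4.2}$$

Let $k_s(x)=\mathbb Q_x\{X(s)=x\}$. From (4.2) and $\beta\ge0$ we get $k_s(x)\le e^{vs}P_s(0)$. By reversibility and the spectral theorem, $k_s(x)$ is nonincreasing in $s$ and is at least $\nu(x)$. This gives the bound on $\nu$, and also

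$$\int_0^tk_s(x)\,ds\le\int_0^Nk_s(x)\,ds+tk_N(x)\le\widehat G.$$

Under $\mathbb Q_\nu$ the chain is stationary, so the expected time it spends at $x$ is $t\nu(x)$. The strong Markov property at the first visit to $x$ yields

$$t\nu(x)\le\widehat G\;\mathbb Q_\nu\{x\in X[0,t]\}.$$

Multiply by $V(x)$ and sum over $x$. Writing $Y$ for the exponent in (4.1), we obtain

$$\mathbb E^{\mathbb Q_\nu}Y\ge t\sum_xV(x)\nu(x)=\mathbb E^{\mathbb Q_\nu}\int_0^tV(X(s))\,ds.$$

By stationarity, $\log\phi(X(t))$ and $\log\phi(X(0))$ have the same mean. Hence (4.2) and Jensen's inequality give

$$\log\mathbb E_\nu e^Y\ge\mathbb E^{\mathbb Q_\nu}\Big[Y-\log\frac{d\mathbb Q_\nu}{d\mathbb P_\nu}\Big]\ge\beta t.\qquad\square$$

We now prove the lower bound in (2.8). Let $0<\theta<\theta_0$. Take $g\in C_c^\infty(\mathbb R^d)$ with $\|g\|_2=1$ and

$$\beta_g:=\theta\|g\|_{2p}^2-\mathcal E(g)>0.$$

Such functions exist by (2.2). The function $f=(|g|/\|g\|_{2p})^{2(p-1)}$ satisfies $\|f\|_q=1$ and $\int fg^2\,dx=\|g\|_{2p}^2$. We apply Lemma 5 with

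$$B=\mathbb Z^d\cap\sqrt N\operatorname{supp}g,\qquad V(x)=\frac\theta Nf\Big(\frac x{\sqrt N}\Big),\qquad v=\frac{\theta\|f\|_\infty}N,\qquad t=t_n-N.$$

To estimate $\beta$, use the test function $\phi_n(x)=g(x/\sqrt N)$. Convergence of Riemann sums gives

$$\|\phi_n\|_2^2\sim N^{d/2},\qquad\sum_xV\phi_n^2\sim\theta\|g\|_{2p}^2N^{d/2-1},\qquad\mathcal D(\phi_n)\sim\mathcal E(g)N^{d/2-1}.$$

In the last relation we used dominated convergence in $y$. It applies because $\mu$ has a finite second moment and $\sum_x(\phi_n(x+y)-\phi_n(x))^2\le C|y|^2N^{d/2-1}$. Thus

$$\liminf_{n\to\infty}N\beta\ge\beta_g>0,\qquad\|V\|_q\sim\theta N^{\alpha-1}.\tag{4.3}$$

Next, $e^{vs}\le1+Cs/N$ for $s\le N$. By (2.5), (2.6) and (2.1),

$$\widehat G=\int_0^NP_s(0)\,ds+O(N^{1-d/2})+O(nN^{-d/2})\sim G_n.\tag{4.4}$$

This is the only step that needs the full strength of (2.1).

Lemma 5 and (2.5) give $\nu(y)\le CN^{-d/2}$. They also give $\mathbb P_z\{X(N)=y\}\ge c\,\nu(y)$ for all large $n$, whenever $|z|\le\sqrt N$ and $y\in B$. We may take $c\le1$. By the Markov property at time $N$,

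$$\mathbb P_{z_j}\{x_1,\dots,x_m\in X[0,t_n]\}\ge c\,\mathbb P_\nu\{x_1,\dots,x_m\in X[0,t]\}.$$

Insert this in (2.9), and apply Hölder's inequality against the function $V(x_1)\cdots V(x_m)$. For every $m\ge0$,

$$\big(\mathbb E\tilde J_n^m\big)^{1/p}\ge c\,\|V\|_q^{-m}\,\mathbb E_\nu\Big(\sum_{x\in X[0,t]}V(x)\Big)^m.$$

Summing over $m$, we get

$$\Phi_n(\theta_0)\ge c\,\mathbb E_\nu\exp\Big\{\frac{\theta_0G_nN^{\alpha-1}}{\|V\|_q}\sum_{x\in X[0,t]}V(x)\Big\}.$$

By (4.3) and (4.4), the coefficient of the sum is asymptotic to $(\theta_0/\theta)\widehat G$, so it exceeds $\widehat G$ for large $n$. Then (4.1) gives $\Phi_n(\theta_0)\ge ce^{\beta t}$. Since $t/N\sim b_n$,

$$\liminf_{n\to\infty}\frac1{b_n}\log\Phi_n(\theta_0)\ge\beta_g.$$

Take the supremum over $g$, using (2.2), and let $\theta\uparrow\theta_0$. This completes the proof of (2.8), and hence of Theorems 4, 1 and 2.

## 5. Law of the iterated logarithm.

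Take $b_n=\log\log n$, and let $y_*=Ap^{-\alpha}$, so that $pI(y_*)=1$. In view of (2.4), Theorem 3 is the assertion that

$$\limsup_{n\to\infty}J_n/\omega_n=y_*^p\qquad\text{a.s.}\tag{5.1}$$

For the upper bound, let $y>y_*$, $s>1$ and $n_k=[s^k]$. By Theorem 4,

$$\mathbb P\{J_{n_k}\ge y^p\omega_{n_k}\}=k^{-pI(y)+o(1)},$$

which is summable. The sequence $J_n$ is nondecreasing, $\omega_n$ is eventually increasing, and $\limsup_k\omega_{n_{k+1}}/\omega_{n_k}\le s$. The Borel–Cantelli lemma therefore gives $\limsup_nJ_n/\omega_n\le sy^p$ almost surely. Let $s\downarrow1$ and $y\downarrow y_*$.

For the lower bound, let $0<y<y_*$, $n_k=k^{2k}$ and $m_k=n_{k+1}-n_k$. Then $n_k/m_k=O(k^{-2})$ and $b_{m_k}\sim\log k$. By Chebyshev's inequality,

$$\mathbb P\Big\{\max_j|S_j(n_k)|>\sqrt{m_k/b_{m_k}}\Big\}=O(k^{-2}\log k).$$

Almost surely, then, the positions at time $n_k$ are admissible starting points in Theorem 4, with $n=m_k$, for all large $k$.

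Let $\mathcal F_k$ be the $\sigma$-field generated by the walks up to time $n_k$, and put

$$\Omega_k=\big\{\#\{S_1[n_k,n_{k+1}]\cap\cdots\cap S_p[n_k,n_{k+1}]\}\ge y^p\omega_{m_k}\big\}\in\mathcal F_{k+1}.$$

Since $pI(y)<1$, the Markov property and Theorem 4 show that, almost surely, $\mathbb P(\Omega_k\mid\mathcal F_k)\ge1/k$ for all large $k$. By Lévy's extension of the Borel–Cantelli lemma [Breiman (1992), Corollary 5.29], divergence of $\sum_k\mathbb P(\Omega_k\mid\mathcal F_k)$ implies that infinitely many $\Omega_k$ occur almost surely. On $\Omega_k$ we have $J_{n_{k+1}}\ge y^p\omega_{m_k}$, and $\omega_{m_k}\sim\omega_{n_{k+1}}$. Letting $y\uparrow y_*$ proves (5.1). $\square$

## References

Bass, R. F., Chen, X. and Rosen, J. (2009). Large deviations for Riesz potentials of additive processes. *Ann. Inst. H. Poincaré Probab. Statist.* **45** 626–666.

Breiman, L. (1992). *Probability.* SIAM, Philadelphia.

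Chen, X. (2004). Exponential asymptotics and law of the iterated logarithm for intersection local times of random walks. *Ann. Probab.* **32** 3248–3300.

Chen, X. (2005). Moderate deviations and law of the iterated logarithm for intersections of the ranges of random walks. *Ann. Probab.* **33** 1014–1059.

Chen, X. (2010). *Random Walk Intersections: Large Deviations and Related Topics.* Math. Surveys Monogr. **157**. Amer. Math. Soc., Providence, RI.

Chen, X. and Mörters, P. (2009). Upper tails for intersection local times of random walks in supercritical dimensions. *J. London Math. Soc.* **79** 186–210.

Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley, Hoboken, NJ.

Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

Donsker, M. D. and Varadhan, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* **28** 1–47.

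König, W. (2010). Upper tails of self-intersection local times of random walks: survey of proof techniques. arXiv:1011.3125.

König, W. and Mörters, P. (2002). Brownian intersection local times: upper tail asymptotics and thick points. *Ann. Probab.* **30** 1605–1656.

Le Gall, J.-F. (1986). Propriétés d'intersection des marches aléatoires. I. Convergence vers le temps local d'intersection. *Comm. Math. Phys.* **104** 471–507.

Park, J. (2026). Asymptotics of Brownian occupation measures with unusually large intersections. arXiv:2604.08127.

Vogel, Q. (2020). A note on the intersections of two random walks in two dimensions. arXiv:2007.13432.
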